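# A short proof that phase forms parametrize star products with separation of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karabegov proved that the nondegenerate star products with separation of variables on a pseudo-Kähler manifold are bijectively parametrized by their phase forms. We give a short algebraic proof that uses only the facts needed to define the phase form. The key is an exact rule: adding $S$ to the potential of a star product adds $\tilde S$ to the potential of its dual, where $e^S * I e^{\tilde S}=1$ and $I$ is the formal Berezin transform.

## 1. Introduction

Let $M$ be a complex manifold admitting a pseudo-Kähler structure. Let $\Omega(M)$ be the set of formal series
$$\omega=\nu^{-1}\omega_{-1}+\omega_0+\nu\omega_1+\cdots$$
of closed $(1,1)$-forms in which $\omega_{-1}$ is a pseudo-Kähler form. A nondegenerate star product with separation of variables has a classifying form $\omega\in\Omega(M)$, and its dual product has a classifying form $\tilde\omega\in\Omega(M)$; see Section 2. Its *phase form* is
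$$\omega^{ph}=\tfrac12(\omega-\tilde\omega).$$

**Theorem** (Karabegov [1, Theorem 1]). *For every $\theta\in\Omega(M)$ there is a unique nondegenerate star product with separation of variables on $M$ whose phase form is $\theta$.*

**The known proof.** The only earlier proof I know is that of [1]. It has three parts.

1. The recursive construction of the product in [2] is analysed to show that the coefficients of $\nu^r$ in the product, in $I$ and in $I^{-1}$ depend only on $\omega_{-1},\dots,\omega_{r-2}$.
2. The construction of the canonical trace density [4] is invoked. It provides local potentials $\Phi$ of $\omega$ and $\Psi$ of $\tilde\omega$ with
$$\frac{d\Phi}{d\nu}+I\,\frac{d\Psi}{d\nu}=\frac{\dim_{\mathbb C}M}{\nu},\qquad \Phi_0+\Psi_0=\log\det(g_{k\bar l}).$$
3. These equations are turned into a recursion for $\omega_r$, whose terms are checked to be globally defined. The case $r=0$ is treated separately, using the Ricci form.

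**What is new.** We replace these steps by an exact formula for the change of the dual product under a change of potential (the Proposition in Section 3). Its proof consists of composing three maps of algebras. The formula shows that $\omega\mapsto\omega+\tilde\omega$ is a $\nu$-adic contraction when $\omega_{-1}$ is fixed, and the Theorem follows. The proof uses no trace density, derivative in $\nu$ or curvature, and it never examines an individual coefficient of the product.

**Credit.** Conjugation by $e^S$ already appears in [2, Proposition 3]. The isomorphism in the Lemma below is due to Karabegov [5, Section 3], and we reprove it. A matrix analogue of our function $\tilde h$ occurs in his computation of supertrace densities [6, Section 3]. To my knowledge, the direct proof of the Proposition and its application to phase forms are new.

## 2. Definitions

Functions are smooth and complex-valued. The letters $a$ and $b$ always denote a local holomorphic and a local antiholomorphic function, respectively. A formal series of functions, forms or operators is $O(\nu^n)$ if it contains only powers $\nu^r$ with $r\ge n$.

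A *star product* is an associative product $f*g=fg+\sum_{r\ge1}\nu^rC_r(f,g)$ on $C^\infty(M)[\nu^{-1},\nu]]$, with unit $1$ and bidifferential operators $C_r$. It is *nondegenerate* if its Poisson bracket is nondegenerate. Write $L_fg=f*g=R_gf$. The product has *separation of variables* if $L_a=a$ and $R_b=b$ are pointwise multiplications. From now on, "product" means a nondegenerate star product with separation of variables.

The definition of the phase form rests on the following two facts. They are the only results about star products that we use.

**(A) The classifying form** ([2, Theorem 2], [3, Section 2]). Products on $M$ correspond bijectively to elements of $\Omega(M)$. The product with classifying form $\omega$ is the unique one such that, whenever $\omega=i\partial\bar\partial\Phi$ on a chart,
$$L_{\partial\Phi/\partial z^k}=\frac{\partial\Phi}{\partial z^k}+\frac{\partial}{\partial z^k},\qquad R_{\partial\Phi/\partial\bar z^l}=\frac{\partial\Phi}{\partial\bar z^l}+\frac{\partial}{\partial\bar z^l}.\tag{1}$$
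We call $\Phi$ a *potential* of the product.

**(B) The dual product** ([3, Section 2]). The *formal Berezin transform* of $*$ is the unique formal differential operator $I$ with
$$I(ab)=b*a.$$
It satisfies $I=1+O(\nu)$, $Ia=a$ and $Ib=b$. The *dual* $\tilde*$ is defined by requiring $I$ to be an anti-isomorphism:
$$I(f\,\tilde*\,g)=Ig*If.$$
It is again a product, and its classifying form $\tilde\omega$ has $\tilde\omega_{-1}=-\omega_{-1}$.

Both constructions commute with restriction to open subsets.

## 3. Changing the potential

In this section we work on a coordinate ball $U$. Let $*$ be a product on $U$ with potential $\Phi$. Let $S\in C^\infty(U)[[\nu]]$, and let $*'$ be the product with potential $\Phi+S$.

Put $h=e^S$. The operators $L_h$ and $R_h$ are both of the form $e^{S_0}+O(\nu)$, so they are invertible. Hence $h$ has a two-sided $*$-inverse $v$.

**Lemma.** *The operator $Jf=e^{-S}(f*h)$ is an isomorphism from $*$ to $*'$, and*
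$$Ja=a,\qquad J(h*b*v)=b.\tag{2}$$

*Proof.* The identities (2) follow from $a*h=ah$ and $h*b=hb$.

The formal differential operator $J=e^{-S}R_h$ is $1+O(\nu)$ and fixes $1$. So it transports $*$ to a star product $\diamond$ with the same Poisson bracket. By associativity, the left and right multiplication operators of $\diamond$ are
$$JL_fJ^{-1}=e^{-S}L_f\,e^{S},\qquad JR_fJ^{-1}=e^{-S}R_{v*f*h}\,e^{S}.$$
As $f$ varies, these are exactly the conjugates $e^{-S}Ae^S$ of the left and right multiplication operators $A$ of $*$, respectively.

This conjugation fixes the operators $a$ and $b$, and it replaces $\Phi$ by $\Phi+S$ in the right-hand sides of (1). Since a left or right multiplication operator multiplies by its value at $1$, it follows that $\diamond$ has separation of variables and potential $\Phi+S$. By (A), $\diamond=*'$. ∎

Now let $I$ be the Berezin transform of $*$, and let $\Psi$ be any potential of the dual $\tilde*$.

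**Proposition.** *Suppose that $S=O(\nu^n)$, where $n\ge0$. Then:*

(i) *the function $\tilde h=I^{-1}v$ can be written as $e^{\tilde S}$ with $\tilde S=-S+O(\nu^{n+1})$;*

(ii) *the dual of $*'$ has potential $\Psi+\tilde S$.*

*Proof.* (i) The operator $D=e^{-S}L_hI$ is $1+O(\nu)$ and fixes $1$, so the same is true of $D^{-1}$. We have $D\tilde h=e^{-S}(h*v)=e^{-S}$. Therefore
$$\tilde h-e^{-S}=(D^{-1}-1)(e^{-S}-1)=O(\nu^{n+1}).$$
Thus $e^S\tilde h=1+O(\nu^{n+1})$. Take $\tilde S=-S+\log(e^S\tilde h)$, where the logarithm is given by its power series at $1$.

(ii) Let $\bullet$ be the product with potential $\Psi+\tilde S$. The Lemma, applied to $\tilde*$ and $\tilde S$, gives an isomorphism $\tilde J$ from $\tilde*$ to $\bullet$. Hence the formal differential operator
$$K=J\,I\,\tilde J^{-1}$$
is an anti-isomorphism from $\bullet$ to $*'$.

Let $\tilde v$ be the $\tilde*$-inverse of $\tilde h$. Since $I\tilde h=v$ and $I$ preserves inverses, $I\tilde v=h$. Applying (2) to both $J$ and $\tilde J$, we get $Ka=a$ and
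$$Kb=JI(\tilde h\,\tilde*\,b\,\tilde*\,\tilde v)=J(h*b*v)=b.$$
Consequently
$$K(ab)=K(a\bullet b)=Kb*'Ka=b*'a.$$
So $K$ is the Berezin transform of $*'$. Since $K$ is an anti-isomorphism from $\bullet$ to $*'$, the product $\bullet$ is by definition the dual of $*'$. ∎

## 4. Proof of the Theorem

Fix $\theta\in\Omega(M)$ and let
$$X=\{\omega\in\Omega(M):\omega_{-1}=\theta_{-1}\}.$$
Define the distance between distinct elements of $X$ to be $2^{-n}$ if they first differ at order $\nu^n$. This makes $X$ a nonempty complete metric space.

Because $\tilde\omega_{-1}=-\omega_{-1}$, every $\omega$ with phase form $\theta$ lies in $X$. For the same reason, the formula
$$F(\omega)=\theta+\tfrac12(\omega+\tilde\omega)$$
defines a map $F:X\to X$. Since $\omega-F(\omega)=\omega^{ph}-\theta$, by (A) it suffices to show that $F$ has exactly one fixed point.

Let $\omega,\omega'\in X$ satisfy $\omega'-\omega=O(\nu^n)$, where $n\ge0$. On any coordinate ball, the local $\partial\bar\partial$-lemma, applied to each coefficient, gives $\omega'-\omega=i\partial\bar\partial S$ with $S=O(\nu^n)$. By the Proposition, on this ball
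$$F(\omega')-F(\omega)=\tfrac i2\,\partial\bar\partial(S+\tilde S)=O(\nu^{n+1}).$$
The left-hand side is a global form and the balls cover $M$, so it is $O(\nu^{n+1})$ on $M$. Thus $F$ is a contraction with ratio $\frac12$. By Banach's fixed point theorem it has exactly one fixed point. ∎

## 5. Remarks

**The proof is constructive.** The classifying form with phase form $\theta$ equals $F^n(\theta)+O(\nu^n)$ for every $n\ge0$.

**An example of the Proposition.** On $\mathbb C$, take $\Phi=|z|^2/\nu$. Then $I=\exp(\nu\,\partial_z\partial_{\bar z})$, and we may take $\Psi=-\Phi$. Let $S=t|z|^2$. The identities
$$e^{t|z|^2}*e^{s|z|^2}=e^{(t+s+\nu ts)|z|^2},\qquad Ie^{-t|z|^2}=\frac{e^{-t|z|^2/(1+\nu t)}}{1+\nu t}$$
give $\tilde S=-t|z|^2+\log(1+\nu t)$. So, up to a constant, the dual of $*'$ has potential $-(\nu^{-1}+t)|z|^2$. This is the expected answer, because $*'$ is $*$ with $\nu^{-1}$ replaced by $\nu^{-1}+t$.
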